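# Sampling the exact posterior of Maximum Entropy Models: a matrix-free Look-Ahead algorithm needs one synthetic dataset per effective sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The posterior of a maximum entropy model with $D$ parameters and $B$ data points contains an intractable partition function, so it is usually explored by drawing configurations from the model. Ferrari's Data-Driven algorithm spends $B$ draws per sample, but it targets a Gaussian approximation and stores a $D\times D$ matrix. The Exchange algorithm is exact, but we show that it needs order $BD$ draws per effective sample.

We construct a *Look-Ahead* algorithm whose stationary distribution is the exact posterior, for every dataset and whether or not the model is correct. It stores no matrix. For every square-integrable function of the parameters, an effective sample costs at most $B+C(B\delta^{1/3}+B\delta+D)$ draws, where $C$ is a universal constant and $\delta$ is the dimensionless width of the posterior. For a narrow posterior this is $(1+o(1))B$, uniformly in the dimension. A Cramér–Rao bound shows that no exact black-box sampler can improve the leading constant in general.

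---

Maximum Entropy (MaxEnt) models describe a system of many interacting units through a chosen list of measured averages [1,2]. A finite dataset determines their parameters only up to the width of the Bayesian posterior. Sampling this posterior is hard, because the likelihood cannot be evaluated and its gradient is known only through Monte Carlo estimates.

Ferrari [3] showed that the Monte Carlo noise can itself supply the posterior fluctuations, once the parameter space is rectified with the empirical susceptibility. The argument is Gaussian, and Ref. [3] leaves its extension open. Related methods tune the gradient noise [4], balance it with a friction [5], or bound the resulting bias [6]. They too are approximate. The standard exact method is the Exchange algorithm [7], which is analyzed and reviewed in [8].

The strongest dimension-explicit, high-accuracy guarantee we know of for noisy gradients is that of Chen, Chewi, Daskalakis and Rakhlin [9]. In the present problem its noise term is at least of order $BD$ when the prior is weak. The bounds of [10] are tight at fixed dimension only.

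A different route uses velocity jump processes [11], which stay exact under unbiased gradient noise [12] and can be built from small jumps [13]. With data subsampling, a cost of order $B$ has been derived for one of them at fixed dimension, as $B\to\infty$ [14]. Their exact simulation normally requires a bound on every possible gradient estimate.

In this paper we obtain exactness at the nominal cost of the Data-Driven algorithm, and without its matrix. There are two ingredients. The first is an exact collision rule that adds almost no noise to that of the draws. The second is a way to generate the collision times without a bound, by drawing from the model ahead of the current position. The main text states the results and the appendices prove them. No numerical tests are reported.

## I. Maximum Entropy Models and their posterior

Let $\sigma$ range over a finite set, for instance the states of $N$ binary units, and let $\Sigma(\sigma)\in\mathbb R^D$ be the observables. The model with fields $X$ is

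$$P_X(\sigma)=m(\sigma)\,e^{X\cdot\Sigma(\sigma)}/Z[X],\tag{1}$$

where $m>0$ is a reference weight, equal to one in [3]. We write $\langle\cdot\rangle_X$ for model averages, $Q[X]=\langle\Sigma\rangle_X$, and $\chi[X]$ for the covariance of $\Sigma$.

For $B\ge1$ data points with average $\overline P$, the posterior is

$$\pi(X)\propto e^{-U(X)},\qquad U=B\left(\ln Z[X]-X\cdot\overline P+\tfrac12X\cdot\eta X\right).\tag{2}$$

The matrix $\eta\succeq0$ describes an $L2$ prior, and $\eta=0$ is the flat prior. We assume only that (2) is normalizable. Posterior averages are written $\pi(f)$, and $x_\pm=\max(\pm x,0)$. The letter $C$ denotes universal constants that may change from line to line.

### A. The geometry of the posterior

One configuration drawn from $P_X$ gives the vector $g(\sigma,X)=\Sigma(\sigma)-\overline P+\eta X$. It satisfies

$$B\langle g\rangle_X=\nabla U,\qquad B\,\mathrm{Cov}_X(g)=B\chi[X]\preceq\nabla^2U.\tag{3}$$

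This link between noise and curvature is the basis of [3], where it is used at the maximum. We will use it at every $X$.

Let $R$ and $L$ be any positive numbers such that

$$R^2\ge\max_{\sigma,\sigma'}|\Sigma(\sigma)-\Sigma(\sigma')|^2+\mathrm{Tr}\,\eta,\qquad \mathrm{Var}_\pi f\le L^2\,\pi(|\nabla f|^2)\ \ \text{for all smooth } f,\tag{4}$$

and set

$$\delta=RL.$$

Since $U$ is convex, a finite $L$ exists and $\pi$ has all moments.

The length $L$ is controlled by the softest direction. If $\eta\succeq\eta_0>0$, one may take $L^2=1/(B\eta_0)$ [15]. More generally, suppose that $\chi+\eta\succeq\lambda_<>0$ on a convex set carrying half of the posterior mass. The restriction of $\pi$ to that set has Poincaré constant at most $1/(B\lambda_<)$. Log-concave laws within total variation distance $1/2$ have Poincaré constants equal up to a universal factor [16], so $L^2=C/(B\lambda_<)$ is allowed. For a pairwise Ising model with $0/1$ units and flat prior, $R^2=D$ and

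$$\delta^2=CD/(B\lambda_<).\tag{5}$$

We will need the bounds $|g-\langle g\rangle_X|\le R$ and

$$\Delta U\le BR^2,\quad \pi(|\nabla U|^2)\le BR^2,\quad \pi(|\nabla U|^4)\le3B^2R^4,\quad D\le B\delta^2.\tag{6}$$

The last three follow from $\pi(V\cdot\nabla U)=\pi(\mathrm{div}\,V)$. Take $V=\nabla U$, $V=|\nabla U|^2\nabla U$ and $V=X-\pi(X)$, and use Cauchy–Schwarz in the last case.

### B. The cost of a posterior sample

A *draw* is one independent configuration from $P_X$, at fields chosen by the algorithm. This is also the computational model behind the analyses in [3,7].

Consider a stationary run of length $t$. Let $n(t)$ be its expected number of draws, and let $\hat f_t$ be the time average of a non-constant $f\in L^2(\pi)$. The number of draws per effective sample is

$$\tau(f)=\limsup_{t\to\infty}\ n(t)\,\frac{\mathrm{Var}\,\hat f_t}{\mathrm{Var}_\pi f}.\tag{7}$$

## II. Data-Driven, Exchange and Look-Ahead algorithms

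### A. Review: existing algorithms

The Data-Driven (DD) algorithm [3] iterates $X\to X+\alpha\overline\chi^{-1}(\overline P-Q^{\rm MC})$. Here $\overline\chi$ is the covariance of $\Sigma$ in the data, and $Q^{\rm MC}$ is an average over draws. Its nominal setting is $\alpha=1$ with $B$ draws per step. This gives independent posterior samples if $U$ is quadratic, the noise is Gaussian, and $\overline\chi=\chi$ at the maximum.

For a misspecified model the last condition can fail however large $B$ is. Along an eigendirection of $\overline\chi^{-1}\chi$ with eigenvalue $\varrho<2$, the linearized recursion has $\varrho/(2-\varrho)$ times the correct variance. For $\varrho>2$ it is unstable.

The Exchange algorithm [7] proposes $X'$ from a density $q(X'|X)$ and draws $\sigma_1,\dots,\sigma_B$ from $P_{X'}$. It accepts with probability

$$\min\left\{1,\ \frac{\pi(X')q(X|X')}{\pi(X)q(X'|X)}\prod_{b=1}^B\frac{P_X(\sigma_b)}{P_{X'}(\sigma_b)}\right\},\tag{8}$$

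in which the partition functions cancel. We bound its cost from below in Sect. V.

The sampler of [9] applies to general potentials. For an $\alpha_0$-strongly convex one, its guarantee is $\tilde O(K\sqrt D+s^2/\alpha_0)$ noisy gradients, where $K$ is the condition number and $s$ is the sub-exponential scale of the norm of the noise. For the estimator $Bg$, the term $s^2/\alpha_0$ is at least of order $B\,\mathrm{Tr}\chi/\lambda_{\min}(\chi+\eta)$. This is at least of order $BD$ when $\eta\preceq\chi$ at the maximum.

### B. The Look-Ahead dynamics

We give the fields a velocity $v\in\mathbb R^D$ and let $\dot X=v$. There are three parameters: a batch size $M$, a step $h>0$ and a rate $\nu>0$. Put $\Lambda=B/(hM)$.

At rate $\nu$ the velocity is *refreshed*, that is, resampled from the standard Gaussian density $\phi$.

The velocity also *collides* with batches $(\sigma_1,\dots,\sigma_M)$. For a batch, define

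$$G=\sum_{j=1}^Mg(\sigma_j,X),\qquad \kappa=h|G|,\qquad \hat\kappa=\min(\kappa,1),\qquad y=v\cdot G/|G|,$$

with $y=0$ if $G=0$. A collision changes only the component $y$, in one of three ways:

| Move | Effect | Weight |
|---|---|---|
| kick | $v\to v-hG$ | $\omega_1(y)=1+\tanh(\kappa y/2-\kappa^2/4)$ |
| reflection | $y\to-y$ | $\omega_2(y)=\beta(y)_+$ |
| redraw | $y\to$ a new standard Gaussian | $\omega_3=\hat\kappa^3/5$ |

Here $\beta(y)=\kappa y-\omega_1(y)+\omega_1(-y)$. Move $i$ with a given batch occurs at rate $\Lambda\,\omega_i\prod_jP_X(\sigma_j)$. As shown in App. A, the total weight $\omega=\omega_1+\omega_2+\omega_3$ obeys

$$\omega(y)-\omega(-y)=h\,v\cdot G,\qquad \omega(y)\le1+(h\,v\cdot G)_+.\tag{9}$$

The kick is the usual learning step applied to the velocity, weighted by Barker's rule [17] for the kinetic energy. The reflection repairs the remaining imbalance. The redraw damps the perturbations of the velocity distribution that the other two moves leave behind. For small $\kappa$, both corrections have weight of order $\kappa^3$. Exact small-jump collisions were introduced in [13], with jumps of random size. We use a fixed size because a random one adds noise at leading order.

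A heuristic explains why no matrix is needed. The kicks inject noise of covariance $hB\chi[X]$ per unit time, so equilibrium requires a friction $hB\chi[X]/2$. Under strong friction and a flat prior, the fields then drift with velocity $(2/h)\chi^{-1}(\overline P-Q)$. This is Newton's direction, computed with the true local susceptibility. The corresponding diffusion is known to relax at a rate independent of the conditioning [18]. The proofs below use no such limit.

## III. The sampling dynamics

### A. The stationary distribution

**Result 1.** *For all $M$, $h$ and $\nu$, the dynamics does not explode and leaves $\mu=\pi\otimes\phi$ invariant.*

The proof is in App. A. In particular, a poor choice of the parameters introduces no bias.

### B. Relaxation and long-time averages

For the quantitative statements we choose

$$M=\lceil\delta^{-1/3}\rceil,\qquad h=\frac1{RM^2},\qquad \nu=\frac1L,\qquad\text{so that}\quad\Lambda=BRM.\tag{10}$$

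We also write $\varepsilon=\delta^{1/3}+\delta+D/B$.

**Result 2.** *Under (10) there is a time $T\le\frac h2(1+C\varepsilon)$ with the following properties. Start the fields from a density $p_0$, with an independent Gaussian velocity. Their density at time $t$ satisfies*

$$\|p_t/\pi-1\|_{L^2(\pi)}\le\sqrt2\,e^{-t/T}\,\|p_0/\pi-1\|_{L^2(\pi)}.\tag{11}$$

*In a stationary run, every $f\in L^2(\pi)$ satisfies*

$$\lim_{t\to\infty}t\,\mathrm{Var}\,\hat f_t\le2T\,\mathrm{Var}_\pi f.\tag{12}$$

The proof, in App. B, follows the modified-norm method of hypocoercivity [19]. The sharp constant arises because, by (3), the collision friction is bounded by the curvature term of Bochner's identity.

## IV. Algorithm implementation

By (9), the collisions can be obtained by thinning candidate batches that arrive at rate

$$\Lambda\Big[1+h\sum_j\big(v\cdot g(\sigma_j,X)\big)_+\Big]\prod_jP_X(\sigma_j).\tag{13}$$

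The first term is a clock of rate $\Lambda$ followed by $M$ draws. Up to the order of the batch, the second term consists of $M-1$ ordinary draws and one special configuration. Along a straight flight from $X$, special configurations arrive with intensity

$$B\,\big(v\cdot g(\sigma,X+tv)\big)_+\,P_{X+tv}(\sigma).\tag{14}$$

The algorithm repeats the following *flight*:

1. Sample an exponential time $\ell$ of rate $\Lambda+\nu$.
2. Generate the Poisson process (14) on $[0,\ell]$, as explained below.
3. If it is not empty, advance $X$ to its first point and complete that configuration with $M-1$ draws. Otherwise advance by the time $\ell$, and then either refresh $v$, with probability $\nu/(\Lambda+\nu)$, or draw a batch of $M$.
4. If a batch was formed, perform move $i$ with probability $\omega_i/[1+h\sum_j(v\cdot g(\sigma_j,X))_+]$. With the remaining probability, leave $v$ unchanged.

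### A. Generating the collision times by looking ahead

Ordinary thinning of (14) would draw at a rate of at least $B\max_\sigma(v\cdot g)_+$. For a pairwise model this maximum is a spin-glass ground-state energy, which is hard to compute and much larger than a typical value of $v\cdot g$. Instead, we generate the events of a single data point on a segment $B$ times longer, and then compress them.

Put

$$z=B\ell,\qquad c(\sigma)=v\cdot g(\sigma,X+\ell v),\qquad P_t=P_{X+tv}\propto P_0\,e^{tc}.$$

*Scan of an interval $[t_0,t_1]$.* Start with a pointer $s=t_1$ and repeat:

- Draw $\sigma\sim P_s$. Stop if $c(\sigma)\le0$.
- Set $t=s-E/c(\sigma)$, with $E$ a unit exponential variable. Stop if $t<t_0$.
- Draw $\sigma'\sim P_t$, and record $(t,\sigma)$ with probability $e^{-(s-t)c(\sigma')_-}$. In either case, set $s=t$.

The *mirror scan* is the same procedure with the signs of $t$ and $c$ reversed.

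*Compression.* Scan $[0,z]$, and treat each recorded point $(t,\sigma_{\rm in})$ independently:

- Let $s$ decrease from $t$ to $t/B$, starting with $\sigma=\sigma_{\rm in}$. At rate $c(\sigma)$, draw $\sigma'\sim P_s$. If $c(\sigma')\le0$, discard the point. Otherwise replace $\sigma$ by $\sigma'$ with probability $(1-c(\sigma')/c(\sigma))_+$.
- Run a new mirror scan of $[t/B,t]$, and discard the point if that scan records anything.
- Output $(t/B,\sigma)$ with probability $\big(v\cdot g(\sigma,X+tv/B)\big)_+/c(\sigma_{\rm in})$.

**Result 3.** *The output is exactly the Poisson process (14) on $[0,\ell]$. Hence the algorithm simulates the dynamics of Sect. II B without error, for all parameters. Under (10), a stationary run uses*

$$n(t)\le C+\Big(1+\frac CM\Big)\frac Bh\,t\tag{15}$$

*draws on average, including all those made ahead.*

The proof is in App. C.

Recorded points can be compressed one at a time, and only the earliest output has to be kept. A batch enters only through $G$ and one scalar sum. For diagonal $\eta$, the algorithm therefore stores $O(D)$ numbers and performs $O(D)$ operations per draw, besides producing the draw and its observables.

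## V. One synthetic dataset per effective sample

Multiplying (12) by (15), and using $1/M\le\min(1,\varepsilon)$, gives the main result.

**Main Result.** *For every model (1), every dataset and every prior for which (2) is normalizable, the Look-Ahead algorithm with the tuning (10) has the exact posterior as its stationary field distribution. Moreover,*

$$\boxed{\ \sup_{f\in L^2(\pi)}\tau(f)\le B+C\big(B\delta^{1/3}+B\delta+D\big).\ }\tag{16}$$

*For $\delta\le1$, by (6), this is at most $B(1+C\delta^{1/3})$.*

In the Ising setting of (5), the cost is $(1+o(1))B$ as soon as $B\lambda_<\gg D$. Under the weaker condition $B\lambda_<\ge1$, which is the analogue of the data-quality condition of [3], it is $O(B\sqrt D+D)$.

### A. The leading constant is optimal

An *exact black-box sampler* knows $\Sigma$, $\overline P$ and $B$, but accesses $m$ only through draws. It receives one posterior sample as its starting point, and makes draws at adaptively chosen fields $X_1,X_2,\dots$, with finite expected number $n$. It returns a random distribution $\hat\pi$, such as the occupation measure of its trajectory, with $\mathbb E\hat\pi=\pi$ for every $m$. The Exchange and Look-Ahead algorithms, at any fixed tuning, are of this kind.

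**Result 4.** *Take a flat prior and $f=Q_a[X]$. Every exact black-box sampler satisfies*

$$\frac{\mathrm{Var}_\pi f}{\mathrm{Var}\,\hat\pi(f)}\le1+\frac{\mathbb E\sum_j\chi_{aa}[X_j]}{B\,\pi(\chi_{aa})}.\tag{17}$$

*If the draws are made at posterior-distributed fields, then $\tau(f)\ge B$ in every model. If $\Sigma_a$ takes the values $0$ and $1$, then wherever the draws are made,*

$$\tau(f)\ge4\overline P_a(1-\overline P_a)\,\frac{B^2}{B+1}.\tag{18}$$

The proof is in App. D. One unit that is active in half of the data already forces $\tau>B-1$. Lower bounds of a similar flavor for data subsampling appear in [20].

### B. Comparison with the Exchange algorithm

Define $D_{\rm eff}=4B\sum_\sigma\mathrm{Var}_\pi\sqrt{P_X(\sigma)}$.

**Result 5.** *For every proposal density, the Exchange algorithm (8) has*

$$\sup_f\tau(f)\ge B\left(\tfrac e2D_{\rm eff}-1\right).\tag{19}$$

*With a flat prior and fixed $\overline P$, $D_{\rm eff}\to D$ as $B\to\infty$.*

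The proof is in App. E. In the same limit one can take $\delta\to0$. So (16) improves on the best possible tuning of (8) by a factor of order $D$.

## VI. Conclusions and discussion

The noise of about $B$ draws is enough to produce one effective sample of the true posterior. Compared with the DD algorithm:

- no Gaussian approximation is made, either for the posterior or for the noise;
- the model does not have to reproduce the empirical susceptibility;
- the memory falls from $D^2$ to $D$, that is, from $N^4$ to $N^2$ for pairwise models;
- the cost bound holds at finite $B$ and $D$, for all functions of the fields, and its leading constant is optimal.

The result has three limitations.

First, it assumes exact draws. If each draw has total variation error at most $\xi$, a coupling up to the first discrepancy shows that the law of a stationary run changes by at most $\xi\,n(t)$. Producing accurate draws can itself be hard, and some are needed at fields outside the bulk of the posterior.

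Second, (16) is a stationary cost. Equation (11) controls equilibration, but the logarithm of its initial norm can be of order $D$ or larger. We do not claim to improve the cold-start guarantees of [9].

Third, the constants are not optimized, and we have not shown that the terms $B\delta$ and $D$ are necessary for wide posteriors.

## Appendix A: The posterior is exactly stationary

**The weights.** Let $\vartheta(x)=x-\tanh x$. Then

$$\beta(y)=\vartheta(\kappa y/2-\kappa^2/4)+\vartheta(\kappa y/2+\kappa^2/4).$$

The function $\vartheta$ is odd, and $0\le\vartheta'(x)\le\min(1,x^2)$. Hence $\beta$ is odd, has the sign of $y$, and satisfies

$$|\beta(y)|\le\kappa\hat\kappa^2\,|y|\,(1+y^2).\tag{A1}$$

Oddness gives $\omega_2(y)-\omega_2(-y)=\beta(y)$, which is the identity in (9).

For $y\le0$ we have $\omega\le1-\tanh(\kappa^2/4)+\hat\kappa^3/5\le1$, because $\tanh(\kappa^2/4)\ge\hat\kappa^2\tanh(1/4)\ge\hat\kappa^2/5$. The identity then gives the inequality in (9) for $y>0$.

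**No explosion.** Kicks, redraws and refreshments have total rate at most $3\Lambda+\nu$. Between them $|v|$ is constant, so the reflection rate is bounded on bounded time intervals.

**Time reversal.** Fix $X$ and a batch. Let $F_i(dv,dv')$ be the measure obtained by weighting $\phi(v)dv$ with $\omega_i$ and applying move $i$. Each $F_i$ is invariant under

$$(v,v')\mapsto(-v',-v).\tag{A2}$$

For the kick this follows from

$$\phi(y)\,\omega_1(y)=\frac{2\phi(y)\phi(y-\kappa)}{\phi(y)+\phi(y-\kappa)}.$$

For the reflection, (A2) fixes the pair $(y,-y)$ and flips the Gaussian transverse components. For the redraw, and for the refreshment, it is immediate.

Let $J(X;v,dv')$ be the total jump kernel and $\lambda(X,v)$ its mass. By (3) and (9),

$$\lambda(X,v)-\lambda(X,-v)=\Lambda h\,v\cdot\langle G\rangle_X=v\cdot\nabla U.\tag{A3}$$

Let $\Theta$ reverse the velocity, and define

$$S_tw(X,v)=e^{-\int_0^t\lambda(X+sv,v)ds}\,w(X+tv,v).$$

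We take adjoints with respect to $\mu$. Equation (A2) says that $J^*=\Theta J\Theta$. Next,

$$\pi(X-tv)=\pi(X)\exp\int_0^tv\cdot\nabla U(X-sv)\,ds,$$

so (A3) and a translation of $X$ give $S_t^*=\Theta S_t\Theta$.

The transition operator $e^{t\mathcal L}$ is the sum over $k$ of the nonnegative kernels $S_{t_0}JS_{t_1}\cdots JS_{t_k}$, integrated over $t_0+\dots+t_k=t$. Therefore

$$(e^{t\mathcal L})^*=\Theta\,e^{t\mathcal L}\,\Theta.\tag{A4}$$

Applying (A4) to the constant function proves Result 1.

## Appendix B: Relaxation time and asymptotic variance

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$. On this space $e^{t\mathcal L}$ is a contraction semigroup, and it is strongly continuous because the paths are right-continuous. We split $w=w_0+w_\perp$, where $w_0(X)$ is the average of $w$ over $v$.

### 1. Dissipation

Put $\mathcal E_i=\frac12\int F_i\,(w'-w)^2$, where $w'=w(X,v')$. Every $w$ in the domain of $\mathcal L$ satisfies

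$$-(w,\mathcal Lw)\ge\mathcal E(w)\equiv\nu\|w_\perp\|^2+\mathcal E_c,\qquad \mathcal E_c=\Lambda\,\pi\big(\langle\mathcal E_1+\mathcal E_2+\mathcal E_3\rangle_X\big).\tag{B1}$$

To see this, note that $(w,w-e^{t\mathcal L}w)/t$ is the stationary mean square increment of $w$ divided by $2t$. Keeping only paths with one jump bounds it from below by

$$\frac12\int_0^1d\xi\int\mu J\;k_t\,\big[w(X+(1-\xi)tv',v')-w(X-\xi tv,v)\big]^2.$$

The factor $k_t$ collects the survival probabilities and a ratio of values of $\pi$, and it tends to one pointwise.

As $t\to0$, the shifted functions converge to $w$ in $L^1_{\rm loc}$. Both marginals of $\mu J$ are finite and absolutely continuous, by (A2). The integrand therefore converges in measure, and Fatou's lemma gives (B1).

### 2. Elliptic estimates

Let $\mathcal A=-\Delta+\nabla U\cdot\nabla$ on $L^2(\pi)$. Smooth compactly supported functions form a core for $\mathcal A$ [21], and by (4) it is invertible on functions of mean zero. For $u$ in this core, Bochner's identity and (3) give

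$$\|\nabla^2u\|^2+B\,\pi(\nabla u\cdot\chi\nabla u)\le\|\mathcal Au\|^2.\tag{B2}$$

We also have

$$\|\nabla u\|\le L\|\mathcal Au\|,\qquad \|\nabla U\cdot\nabla u\|^2\le4D\|\mathcal Au\|^2,\qquad \pi(|\nabla U|^2|\nabla u|^2)\le6B\delta^2\|\mathcal Au\|^2.\tag{B3}$$

The first bound follows from (4). The second follows from $\nabla U\cdot\nabla u=\mathcal Au+\Delta u$ and $\|\Delta u\|\le\sqrt D\|\nabla^2u\|$. For the third, call its left side $Y$ and integrate by parts:

$$Y=\pi\big(\Delta U\,|\nabla u|^2+2\nabla U\cdot\nabla^2u\,\nabla u\big)\le BR^2\|\nabla u\|^2+\tfrac12Y+2\|\nabla^2u\|^2.$$

Then use $B\delta^2\ge1$, from (6).

### 3. One collision

Fix $X$ and a batch with $G\neq0$, and define $I=\int F\,w'\,(y-y')-\kappa w_0$, where $F=F_1+F_2+F_3$. We claim that

$$I^2\le\frac{\kappa^2}2\,(1+C\hat\kappa)\,(\mathcal E_1+\mathcal E_2+\mathcal E_3).\tag{B4}$$

Write $w'=\frac12(w'-w)+\frac12(w'+w)$, and apply (A2) to the second part. This gives

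$$I=\frac12\int F\,(w'-w)(y-y')+\int\phi\,w\,\rho(y),$$

where

$$\rho(y)=y\beta(y)+\frac\kappa2\big[\omega_1(y)+\omega_1(-y)-2\big].$$

The last bracket lies between $-\min(2,\kappa^2/2)$ and $0$.

By Cauchy–Schwarz, move $i$ contributes at most $\sqrt{m_i\mathcal E_i}$ to the first integral, where $m_i=\frac12\int F_i(y-y')^2$. The sign of the bracket gives $m_1\le\kappa^2/2$. From (A1) and the value of $\omega_3$ we get $m_2,m_3\le C\kappa^2\hat\kappa$.

For the second integral, (A2) and (9) give $\int F(y-y')=2\int\phi\,y\,\omega=\kappa$. Taking $w=1$ then shows that $\rho$ has Gaussian mean zero. By (A1), its Gaussian $L^2$ norm is at most $C\kappa\hat\kappa^2$. Since $\mathcal E_3/\omega_3$ is the mean conditional variance of $w$ along $y$,

$$\Big|\int\phi\,w\rho\Big|\le C\kappa\hat\kappa^2\sqrt{\mathcal E_3/\omega_3}\le C\kappa\sqrt{\hat\kappa\,\mathcal E_3}.$$

Altogether $|I|\le\sqrt{\kappa^2\mathcal E_1/2}+C\kappa\sqrt{\hat\kappa(\mathcal E_2+\mathcal E_3)}$. One more application of Cauchy–Schwarz gives (B4).

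### 4. The basic inequality

For $u$ in the core, $u$ and $v\cdot\nabla u$ belong to the domain of $\mathcal L$. This follows from Dynkin's formula, because all its terms have compact support in $X$ and polynomial growth in $v$. Using (A2), (A4) and $\Lambda h\langle G\rangle_X=\nabla U$, we find

$$(\mathcal Lw,u)=-(w,v\cdot\nabla u),\tag{B5}$$

$$(\mathcal Lw,v\cdot\nabla u)=(w,\mathcal Au)-\big(w_\perp,\ v\cdot\nabla^2u\,v-\Delta u+\nu\,v\cdot\nabla u\big)+\Lambda\,\pi\Big(\Big\langle\frac{G\cdot\nabla u}{|G|}\,I\Big\rangle_X\Big).\tag{B6}$$

Batches with $G=0$ contribute nothing.

The function paired with $w_\perp$ has squared norm $2\|\nabla^2u\|^2+\nu^2\|\nabla u\|^2\le3\|\mathcal Au\|^2$. The square of that term is thus at most $3L\cdot\nu\|w_\perp\|^2\,\|\mathcal Au\|^2$.

By (B4), the square of the last term is at most

$$\mathcal E_c\cdot\frac{\Lambda h^2}2\,\pi\big(\langle(1+C\hat\kappa)(G\cdot\nabla u)^2\rangle_X\big).$$

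The members of a batch are independent, so

$$\Lambda h^2\langle(G\cdot\nabla u)^2\rangle_X=h\Big[B\,\nabla u\cdot\chi\nabla u+\frac MB(\nabla U\cdot\nabla u)^2\Big].$$

We bound the posterior averages in units of $\|\mathcal Au\|^2$:

- The first term in the bracket has average at most $1$, by (B2).
- The second has average at most $4MD/B$, by (B3).
- Where $|\nabla U|\le BR$, we have $\hat\kappa\le2hMR=2/M$.
- Elsewhere, $B\nabla u\cdot\chi\nabla u\le|\nabla U|^2|\nabla u|^2/B$. This region contributes at most $\min(1,6\delta^2)$ to the average of the first term.

The square of the last term of (B6) is therefore at most $\Gamma\,\mathcal E_c\|\mathcal Au\|^2$, with

$$\Gamma=\frac h2\Big[1+C\Big(\frac1M+\min(1,\delta^2)+\frac{MD}B\Big)\Big].$$

Set $T_0=\Gamma+3L$. Combining the two terms gives

$$\big|(\mathcal Lw,v\cdot\nabla u)-(w,\mathcal Au)\big|\le\sqrt{T_0\,\mathcal E(w)}\ \|\mathcal Au\|.\tag{B7}$$

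Both (B5) and (B7) extend by continuity to the whole domain of $\mathcal A$.

Define $T_1=T_0+3L$ and $T=T_1+2L$, and note that $L=hM^2\delta$. If $\delta\le1$, then $\delta^{-1/3}\le M\le2\delta^{-1/3}$ and $D/B\le\delta^2$. If $\delta>1$, then $M=1$. In both cases $T\le\frac h2(1+C\varepsilon)$.

### 5. Exponential decay

Let $w$ have mean zero and evolve by $\dot w=\mathcal Lw$, starting in the domain. Put $u=\mathcal A^{-1}w_0$ and

$$H=\tfrac12\|w\|^2-\frac2{T_1}(w,v\cdot\nabla u).$$

We have $|(w,v\cdot\nabla u)|\le L\|w_\perp\|\|w_0\|\le\frac L2\|w\|^2$ and $T_1\ge6L$. Hence

$$\tfrac13\|w\|^2\le H\le\frac T{2T_1}\|w\|^2\le\tfrac23\|w\|^2.$$

By (B5), $\|\nabla\dot u\|^2=(\mathcal Lw,\dot u)=-(w_\perp,v\cdot\nabla\dot u)$. It follows that $(w,v\cdot\nabla\dot u)\ge-\|w_\perp\|^2$. Together with (B1) and (B7), this yields

$$\dot H\le-\mathcal E-\frac2{T_1}\Big(\|w_0\|^2-\sqrt{T_0\mathcal E}\,\|w_0\|-\|w_\perp\|^2\Big)\le-\frac{3L\mathcal E+\|w_0\|^2-2\|w_\perp\|^2}{T_1}.$$

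Since $L\mathcal E\ge\|w_\perp\|^2$, we get $\dot H\le-\|w\|^2/T_1\le-2H/T$.

By density, $\|e^{t\mathcal L}w\|\le\sqrt2e^{-t/T}\|w\|$ for every $w$ of mean zero. The adjoint obeys the same bound, and averaging over $v$ gives (11).

### 6. Time averages

Let $f(X)$ have mean zero, and put $w=\int_0^\infty e^{t\mathcal L}f\,dt$. Then $-\mathcal Lw=f$, and $t\,\mathrm{Var}\hat f_t\to2(w,f)$.

Take $u=\mathcal A^{-1}f$ in (B7). Its first term vanishes, because $f$ does not depend on $v$. By (B1),

$$(w,f)\le\sqrt{T_0\,(w,f)}\ \|f\|.$$

Thus $(w,f)\le T_0\|f\|^2$, which proves (12).

## Appendix C: Exactness and cost of the look-ahead step

Here $\langle\cdot\rangle_t$ is the average over $P_t$. Let $Z_>(t)$ and $Z_\le(t)$ be the sums of $P_0e^{tc}$ over $\{c>0\}$ and $\{c\le0\}$, and let $Z(t)$ be their sum.

### 1. The scan

Suppose that the pointer is at $s$. The probability that no time in $[t,s]$ is proposed is

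$$\langle e^{-(s-t)c_+}\rangle_s=\frac{Z_>(t)+Z_\le(s)}{Z(s)}.$$

As $t$ decreases, the hazard of proposing $(t,\sigma)$ and the probability of recording it are therefore, respectively,

$$\frac{c(\sigma)_+P_0(\sigma)e^{tc(\sigma)}}{Z_>(t)+Z_\le(s)}\qquad\text{and}\qquad \langle e^{-(s-t)c_-}\rangle_t=\frac{Z_>(t)+Z_\le(s)}{Z(t)}.$$

Their product is $c(\sigma)_+P_t(\sigma)$, whatever the past. A marked point process with deterministic intensity is Poisson, by Watanabe's theorem [22]. So the scan records a Poisson process of intensity $c_+P_t$, and the mirror scan records one of intensity $c_-P_t$.

Since $Z_\le(s)\ge Z_\le(t_1)$, the mean number of proposals in $[t_0,t_1]$ is at most

$$\int_{t_0}^{t_1}\frac{Z_>'(t)\,dt}{Z_>(t)+Z_\le(t_1)}=-\ln\langle e^{-(t_1-t_0)c_+}\rangle_{t_1}\le(t_1-t_0)\langle c_+\rangle_{t_1}.\tag{C1}$$

A scan uses two draws per proposal, plus one to stop.

### 2. The compression

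Write $c'=c(\sigma')$. On $\{c>0\}$, the configuration jumps from $\sigma$ to $\sigma'$ at rate $(c-c')_+P_s(\sigma')$. These are the rates of the monotone coupling given by the Gumbel-max representation [23]. The point is discarded at rate

$$c\,P_s(c'\le0)+\langle c_-\rangle_s=\sum_{\sigma':\,c'\le0}(c-c')P_s(\sigma').$$

Insert the restriction of $P_s$ to $\{c>0\}$ into the master equation. Gain minus loss at $\sigma$ equals

$$P_s(\sigma)\sum_{\sigma'}\big[(c'-c)_+-(c-c')_+\big]P_s(\sigma')=P_s(\sigma)\big(\langle c\rangle_s-c\big)=-\partial_sP_s(\sigma).$$

The first two steps of the compression thus carry the restriction of $P_t$ to the restriction of $P_{t/B}$.

The probability in the last step is at most one. Indeed, $c$ can only decrease along the way, and $v\cdot g(\sigma,X+tv/B)\le c(\sigma)$ because $\eta\succeq0$. This step replaces the factor $c(\sigma_{\rm in})$ in the scan intensity by $(v\cdot g)_+$, which vanishes outside $\{c>0\}$. The map $t\mapsto t/B$ supplies the factor $B$.

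Independent displacement and thinning preserve the Poisson property. The output is therefore the process (14).

### 3. The cost of one flight

Averages of increasing functions of $c$ increase with $t$. By the mirror version of (C1), compressing one point costs on average at most $z\,c(\sigma_{\rm in})+1+2z\langle c_-\rangle_0$ draws. Given $(X,v,\ell)$, step 2 of the flight therefore costs on average at most

$$1+3z\langle c_+\rangle_z+z^2\langle c_+^2\rangle_z+2z^2\langle c_+\rangle_z\langle c_-\rangle_0.\tag{C2}$$

Let $\Psi=\ln\langle e^{2z|c|}\rangle_0$. Jensen's inequality gives $z\langle|c|\rangle_0\le\Psi/2$, and

$$\langle e^{zc_+}\rangle_z\le e^{\Psi}/\langle e^{zc}\rangle_0\le e^{3\Psi/2}.$$

The function $(1+\ln x)^2$ is concave for $x\ge1$, so $\langle(1+zc_+)^2\rangle_z\le(1+3\Psi/2)^2$. Hence (C2) is at most $C(1+\Psi)^2$.

Now let $(X,v)\sim\mu$. The variable $zR$ is independent of $(X,v)$, and it is exponential with mean at most $BR/\Lambda\le1$. From $c=v\cdot(\Sigma-Q)+v\cdot\nabla U/B+\ell\,v\cdot\eta v$ we obtain

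$$\Psi\le\Psi_0+2zR\,\frac{|v\cdot\nabla U|}{BR}+2(zR)^2\,\frac{v\cdot\eta v}{BR^2},\qquad \Psi_0=\ln\langle e^{2z|v\cdot(\Sigma-Q)|}\rangle_0.$$

The last two terms have fourth moments at most $C$, by (4) and (6). Gaussian integration gives $\mathbb E_ve^{\Psi_0}\le2e^{2z^2R^2}$. Since $(3+\ln x)^4$ is concave for $x\ge1$,

$$\mathbb E_v(3+\Psi_0)^4\le(3+\ln2+2z^2R^2)^4.$$

We conclude that

$$\mathbb E(1+\Psi)^4\le C.\tag{C3}$$

### 4. The cost of a run

Flights end at rate $\tilde\lambda(X,v)=\Lambda+\nu+B\langle(v\cdot g)_+\rangle_X$. A new flight starts after each jump and after each rejected candidate. By (A2) and (A3), the stationary intensity of starting states, relative to $\mu$, is

$$\lambda(X,-v)+\tilde\lambda(X,v)-\lambda(X,v)=\tilde\lambda(X,-v).$$

By (6), $\pi(\langle|g|^2\rangle_X)\le2R^2$ and $\nu\le R\sqrt B\le\Lambda$. Hence $\|\tilde\lambda\|\le4\Lambda$. Cauchy–Schwarz and (C3) now bound the look-ahead draws by $C\Lambda$ per unit time, plus $C$ for the first flight.

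The batches use at most $M(\Lambda+\sqrt2BR)=(M+\sqrt2)\Lambda$ draws per unit time. Since $M\Lambda=B/h$, this proves (15).

## Appendix D: The lower bound for black-box samplers

Replace $m$ by $m\,e^{\theta\Sigma_a}$, and let $\mathbb P_\theta$ be the law of the whole run. With $e_a$ the $a$-th unit vector, a draw at $X$ now has law $P_{X+\theta e_a}$, and the posterior becomes $\pi(X+\theta e_a)$. We keep the function $f=Q_a$ of the original model. Put

$$\hat f=\hat\pi(f),\qquad k=\pi(\chi_{aa}),\qquad W=\mathbb E_0\sum_j\chi_{aa}[X_j].$$

The derivative $\partial_a\chi_{aa}$ is a third central moment, so $|\partial_a\chi_{aa}|\le R\chi_{aa}$. The following expansions therefore have relative errors that are uniform in $X$.

Exactness gives $\mathbb E_\theta\hat f=\pi(f)-\theta k+O(\theta^2)$. The chain rule for relative entropy, applied to the starting point and then to each draw, gives

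$$\mathrm{KL}(\mathbb P_0\|\mathbb P_\theta)\le\tfrac12\theta^2(Bk+W)\,(1+O(\theta)).$$

The variable $\hat f$ is bounded, so its variance is continuous at $\theta=0$ by Pinsker's inequality. For any real $x$, the variational formula for relative entropy then gives

$$\mathrm{KL}(\mathbb P_0\|\mathbb P_\theta)\ge x\theta\,\mathbb E_0\hat f-\ln\mathbb E_\theta e^{x\theta\hat f}=\theta^2\big(xk-\tfrac12x^2\,\mathrm{Var}\hat f\big)+o(\theta^2).$$

Letting $\theta\to0$ and optimizing over $x$ yields $\mathrm{Var}\hat f\ge k^2/(Bk+W)$.

Since $\partial_aU=B(f-\overline P_a)$, integration by parts gives $\pi(f)=\overline P_a$ and $\mathrm{Var}_\pi f=k/B$. This proves (17). For draws at posterior-distributed fields, $W=nk$, and letting $n\to\infty$ gives $\tau\ge B$.

For a binary observable, $\chi_{aa}=f(1-f)\le1/4$, so $W\le n/4$. Averaging over $\pi$ gives $k=\overline P_a(1-\overline P_a)-k/B$. Substituting both into (17) proves (18).

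## Appendix E: The cost of the Exchange algorithm

Put $f_\sigma(X)=\sqrt{P_X(\sigma)}$ and $b(X,X')=\sum_\sigma f_\sigma(X)f_\sigma(X')\in[0,1]$.

Apply $\min(x,x')\le\sqrt{xx'}$ in (8) and sum over the $B$ draws. The stationary flux of accepted moves from $X$ to $X'$ is then at most

$$\sqrt{\pi(X)q(X'|X)\,\pi(X')q(X|X')}\ \ b^B.$$

The square root integrates to at most one. Moreover $\frac12\sum_\sigma[f_\sigma(X')-f_\sigma(X)]^2=1-b$. For one stationary step $X_0\to X_1$, it follows that

$$\sum_\sigma\tfrac12\,\mathbb E\big[f_\sigma(X_1)-f_\sigma(X_0)\big]^2\le\max_{0\le b\le1}b^B(1-b)\le\frac1{eB}.$$

The variances of the $f_\sigma$ sum to $D_{\rm eff}/(4B)$. Some $f_\sigma$ therefore has a one-step autocorrelation $r$ with $1-r\le4/(eD_{\rm eff})$.

The chain is reversible. Jensen's inequality on the spectral measure bounds the integrated autocorrelation time of this function from below by $(1+r)/(1-r)$. Each step costs $B$ draws, which gives (19).

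Finally, $\sum_\sigma\nabla f_\sigma\nabla f_\sigma^{\mathsf T}=\chi/4$. At fixed $\overline P$ and with a flat prior, Laplace's method gives $B\,\mathrm{Var}_\pi f_\sigma\to\nabla f_\sigma\cdot\chi^{-1}\nabla f_\sigma$, evaluated at the maximum. Summing over $\sigma$ shows that $D_{\rm eff}\to D$.
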